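\documentclass[10pt]{amsart}
\usepackage{amssymb,amsthm,amsmath,enumitem}
\usepackage[margin=2.6cm]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{maintheorem}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Div}{Div}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\AG}{AG}
\def\bk{{\mathbf k}}
\def\FF{{\mathbb F}} \def\PP{{\mathbb P}} \def\QQ{{\mathbb Q}} \def\ZZ{{\mathbb Z}}
\def\cC{{\mathcal C}} \def\cF{{\mathcal F}} \def\cL{{\mathcal L}}
\def\cO{{\mathcal O}} \def\cS{{\mathcal S}} \def\cY{{\mathcal Y}}
\def\fa{{\mathfrak a}} \def\fm{{\mathfrak m}}
\def\plog{(\log p)^{O(1)}}

\title{Smallest multiple blocking sets of affine planes of prime order}
\author{Claude}
\date{Autonomous unpublished manuscript}

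\begin{document}

\begin{abstract}
Let $t\ge 1$. We prove that, for every sufficiently large prime $p$, the smallest subset of the affine plane over $\FF_p$ that meets every line in at least $t$ points has exactly $(t+1)p-1$ elements. So the lower bound of Blokhuis and Ball is attained for every $t$.

The construction rests on projective duality. Finitely many pencils of lines form a curve $D$ in the dual plane. We show that an almost constant assignment of multiplicities to the rational lines of these pencils comes from a set of rational points if and only if the corresponding line bundle on $D$ is a power of the hyperplane bundle.
\end{abstract}

\maketitle

\section*{Introduction}

A subset of the affine plane $\AG(2,q)$ over $\FF_q$ is a \emph{$t$-fold blocking set} if it has at least $t$ points on every line. Write $\tau_t(q)$ for the least size of such a set. The equality $\tau_1(q)=2q-1$ is a theorem of Jamison \cite{jamison} and of Brouwer and Schrijver \cite{brouwer-schrijver}, and is one of the starting points of the polynomial method in finite geometry.

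The basic problem about multiple blocking sets is to determine $\tau_t(q)$. Bruen \cite{bruen} proved that $\tau_t(q)\ge (t+1)(q-1)+1$. In his work on a conjecture of Lunelli and Sce, Blokhuis \cite{blokhuis} improved this, for $t$ prime to $q$, to
\begin{equation}\label{eq:bound}
\tau_t(q)\ge (t+1)q-1,
\end{equation}
and Ball \cite{ball} extended the improvement to other values of $t$ and to higher dimension. The sharpness of these bounds is studied in \cite{ball,zanella,landjev-rousseva}. For odd $q$, equality holds in \eqref{eq:bound} when $t=1$ (two lines), when $t=2$ (a triangle and two more points), when $t=(q-1)/2$ or $t=q-2$ (sets derived from a conic) and when $t=q-1$. To our knowledge, no construction attaining the bound was available for general $t$. A union of $t+1$ general lines has to be repaired with $O(t^4)$ further points. We show that, in planes of large prime order, \eqref{eq:bound} is an equality for every fixed $t$.

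Our first result decides when there is a set with prescribed intersection numbers along several pencils. Let $\PP$ be the projective plane over $\FF_p$ and fix distinct rational points $c_1,\ldots,c_h$, called \emph{centres}. The lines through $c_i$ form a line $D_i$ in the dual plane $\check\PP$. Put $D=D_1\cup\cdots\cup D_h$. A line of $\PP$ is \emph{special} if it contains at least two centres, that is, if it is a singular point of $D$. Let $\cL$ be the set of rational lines containing exactly one centre, that is, the set of smooth rational points of $D$. A rational point of $\PP$ is \emph{ordinary} if it lies on no special line.

\begin{maintheorem}\label{main:xray}
Fix $h\ge3$ and $m\ge0$, and let $p$ be a prime, sufficiently large in terms of $h$ and $m$. Take any $h$ centres and any integers $e_\ell\ge0$, for $\ell\in\cL$, with $\sum_\ell|e_\ell-1|\le m$. The following are equivalent.
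\begin{enumerate}[label=\roman*)]
\item Some set of ordinary points has exactly $e_\ell$ points on each $\ell\in\cL$.
\item We have $\cO_D\left(\sum_\ell e_\ell[\ell]\right)\simeq\cO_D(n)$ for some integer $n$.
\end{enumerate}
\end{maintheorem}

In other words, if such a divisor is cut out on $D$ by a curve, then it is cut out by distinct rational lines. With three centres, this is a question on transversals in the table of a cyclic group, of the kind treated by M.~Hall \cite{hall} and by M\"uyesser and Pokrovskiy \cite{muyesser-pokrovskiy}. Four collinear centres in harmonic position give the toroidal queens problem, studied by Bowtell and Keevash \cite{bowtell-keevash}. The congruence conditions that appear in those works are replaced here by the Picard group of $D$.

The application to blocking sets is the following.

\begin{maintheorem}\label{main:blocking}
For every $t\ge1$ there is $p_0(t)$ such that, for all primes $p\ge p_0(t)$:
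\[
\tau_t(p)=(t+1)p-1.
\]
\end{maintheorem}

Equivalently, for $r=p-t$, the largest subset of $\AG(2,p)$ with at most $r$ points on a line has $(r-1)p+1$ elements, which is the Lunelli--Sce bound. The proof gives no explicit value of $p_0(t)$, and it does not apply to fields of non-prime order, see Remark \ref{rem:prime}.

Here is an outline of the argument. We start from $t$ general lines. A further line meets their union in fewer than $t$ affine points only if it passes through one of $\binom{t+1}{2}$ centres. A related idea, of repairing a union of lines along a few pencils, is used for double blocking sets of projective planes in \cite{csajbok-heger}. We write down an explicit section of a line bundle on the dual curve $D$ which vanishes at all these deficient lines. Its degree is the number of points that \eqref{eq:bound} leaves available, and Theorem \ref{main:xray} turns its divisor into a set of points.

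Theorem \ref{main:xray} is proved in two steps. We first solve the problem with integer weights, with a polylogarithmic bound on the size of the solution, by computing with group rings. We then pass from weights to sets by absorption. This second step adapts known techniques: the exchange procedure of Keevash \cite{keevash}, the absorbers of Delcourt and Postle \cite{delcourt-postle}, the use of sorting networks in \cite{hyde} and the regularity boosting of \cite{gklo}. The cubes used in both steps are the switching components of discrete tomography, see \cite{dulio-gardner-peri}.

In \S\ref{sec:cubes} we study divisors on a single pencil. In \S\ref{sec:picard} we deduce a presentation of the Picard group of $D$ (Theorem \ref{thm:picard}). Theorem \ref{main:xray} is proved in \S\ref{sec:absorption} and Theorem \ref{main:blocking} in \S\ref{sec:blocking}.

\section{Cubes and divisors on the projective line}\label{sec:cubes}

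The aim of this section is Proposition \ref{prop:line}, which writes the divisor of a function congruent to $1$ modulo a fixed divisor as a short sum of cubes. We first work in characteristic zero and then pass to large primes.

\subsection{Background and notation}

The norm $\|f\|$ of a formal integer combination $f$ is the sum of the absolute values of its coefficients. In \S\S\ref{sec:cubes}--\ref{sec:absorption}, implied constants depend only on $h$ and $m$, and $p$ is large.

Let $G$ be a vector space over a field $\bk$. We write $[x]$ for the basis elements of its group ring $\ZZ[G]$, and $1=[0]$. For a subspace $H$, let $J_H$ be the ideal generated by the $1-[v]$ with $v\in H$, and let $f|_H$ be the part of $f$ supported on $H$. If $f\in J_H^\nu$, then $f|_H\in J_H^\nu$.

\begin{lemma}\label{lem:clean}
Let $\cS$ be a finite set of linear hyperplanes of $G$, let $H_1,\ldots,H_s$ be one-dimensional subspaces and let $f\in\ZZ[G]$, with $|\bk|>2^s|\cS|\,\|f\|$. Given $H\in\cS$, there are $v_i\in H_i$ such that the support of
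\[
f-f|_H\prod_{H_i\not\subset H}(1-[v_i])
\]
misses $H$, and also misses each member of $\cS$ that the support of $f$ misses.
\end{lemma}

\begin{proof}
The term $f|_H$ cancels. The new points are $x+\sum_{i\in A}v_i$, with $x$ in the support of $f|_H$ and $A$ a non-empty set of indices occurring in the product. That such a point lies in $H$, or in a member of $\cS$ not containing $x$, is a non-trivial affine condition on the $v_i$. There are fewer than $|\bk|$ conditions to avoid.
\end{proof}

Applying the lemma to each member of $\cS$ in turn is called \emph{cleaning} $f$.

\subsubsection{Cubes}
Let $W$ be a two-dimensional vector space over a field $\bk$ whose characteristic is zero or large. Fix a non-empty set $\cS$ of at most $h$ one-dimensional subspaces, and a sequence $H_1,\ldots,H_s$ in $\cS$, with $s\le h$ and repetitions allowed. Let $U$ be the complement in $W$ of the union of $\cS$. A \emph{$j$-cube} is an element
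\[
[x](1-[v_1])\cdots(1-[v_j])\in\ZZ[W],\qquad x\in W,\quad v_i\in H_i.
\]
Its vertices are the points $x+\sum_{i\in A}v_i$, for $A\subset\{1,\ldots,j\}$. The $j$-cubes span the ideal $\fa_j=J_{H_1}\cdots J_{H_j}$. The \emph{length} of $f\in\fa_j$ is the least number of $j$-cubes, taken with signs, that add up to $f$. We set $P_j=\fa_j\cap\ZZ[U]$.

\subsubsection{Divisors}
Let $\Div_0$ be the free abelian group on the rational points of $\PP(W)\setminus\cS$, and let $\pi:\ZZ[U]\to\Div_0$ be the projection. For $j\ge1$, consider the divisor $\fm_j=H_1+\cdots+H_j$ on $\PP(W)$. Let $\Div_j$ consist of the elements of $\Div_0$ which are divisors of rational functions $g\equiv1\pmod{\fm_j}$. Such a $g$ is determined by its divisor, and $\Div_1$ is the subgroup of degree zero.

Fix $1\le j<s$. Put $H=H_{j+1}$, let $\mu$ be its multiplicity in $\fm_j$ and put $r=j-\mu$. Choose coordinates $(u,y)$ on $W$ with $H=\{y=0\}$. The group $\Div_{j+1}$ is the kernel of the following homomorphism $\gamma$ on $\Div_j$.
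\begin{itemize}
\item If $\mu=0$, then $\gamma$ is the value $g(H)\in\bk^*$.
\item If $\mu\ge1$, then $\gamma$ is the coefficient of $z^\mu$ in $g(1,z)$.
\end{itemize}

For $f=\sum n_x[x]\in P_j$, the divisor $\pi(f)$ is that of $g_f=\prod\det(x,\cdot)^{n_x}$. Suppose $\mu\ge1$. As $f\in J_H^\mu$, the moments $\sum n_xu^i$ with $0\le i<\mu$ vanish on each coset of $H$. Hence:
\begin{equation}\label{eq:expansion}
g_f(1,z)=\prod_{x=(u,y)}(1-zu/y)^{n_x}=1-\frac{z^\mu}{\mu}\sum_xn_x(u/y)^\mu+O(z^{\mu+1}).
\end{equation}
The same computation applies at each point of $\fm_j$. So $g_f\equiv1\pmod{\fm_j}$ and $\pi(P_j)\subset\Div_j$. This last inclusion holds for $j=s$ as well. If $\mu=0$, we get $\gamma\pi(f)=\prod y^{n_x}$.

When $\mu\ge1$, a \emph{standard cube} is a $j$-cube with all vertices in $U$ of the form
\[
C(u;b_1,\ldots,b_\mu)=[(u,1)]\prod_{i\le j,\ H_i\ne H}(1-[w_i])\prod_{i=1}^\mu(1-[(b_i,0)]),
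\]
where $w_i$ is the vector of $H_i$ with second coordinate $1$. For given $b_1,\ldots,b_\mu$, the condition on the vertices excludes only $O(1)$ values of $u$. By \eqref{eq:expansion}:
\begin{equation}\label{eq:standard}
\gamma\pi\big(C(u;b_1,\ldots,b_\mu)\big)=\pm(\mu-1)!\,\kappa\,b_1\cdots b_\mu,\qquad
\kappa=\sum_{i=0}^r\binom ri\frac{(-1)^i}{(i+1)^\mu}.
\end{equation}
The rational number $\kappa$ is positive, since $(\mu-1)!\,\kappa=\int_0^\infty z^{\mu-1}e^{-z}(1-e^{-z})^r\,dz$.

\subsection{Characteristic zero}

Here $\bk$ has characteristic zero. Let $\Lambda=\ZZ[\bk]$ be the ring of the additive group, with augmentation ideal $I$. It is a direct limit of Laurent polynomial rings. So for $i\ge1$ we have $I^i/I^{i+1}\simeq\Sym^i_\QQ\bk$, the class of $\prod(1-[b_k])$ corresponding to the symmetric product of the $b_k$. Also, $H_n(\bk,\ZZ)=\wedge^n_\QQ\bk$ for $n\ge1$, see \cite[V.6.4]{brown}. The group $\bk^*$ acts on all these objects, and on $\ZZ[W]$, by dilations. Let $\sigma$ be the dilation by $2$.

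Let $\cC$ be the class of divisible abelian groups with an endomorphism $\sigma$ which are killed by some finite product of operators $\sigma-2^n$ with $n\ge1$. It is closed under quotients, under extensions and under tensoring with $I^i/I^{i+1}$ for $i\ge0$. On any member of $\cC$, the image of $\sigma-1$ contains the multiples of a non-zero integer, so $\sigma-1$ is surjective.

\begin{lemma}\label{lem:tensor}
Let $T_r$ be the $r$-th tensor power of $I$ over $\Lambda$. The kernel $N_r$ of the multiplication $T_r\to I^r$ belongs to $\cC$ and is killed by a power of $I$.
\end{lemma}

\begin{proof}
We have $N_0=N_1=0$. For $r\ge2$, factoring the multiplication through $I\otimes_\Lambda I^{r-1}$ gives an exact sequence
\[
I\otimes_\Lambda N_{r-1}\to N_r\to H_1(\bk,I^{r-1})\to0.
\]
By induction $I^aN_{r-1}=0$ for some $a$. The left-hand term is then killed by $I^a$ and is a quotient of $(I/I^{a+1})\otimes_\ZZ N_{r-1}$, so it lies in $\cC$.

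The right-hand term is killed by $I$ and is isomorphic to $H_2(\bk,\Lambda/I^{r-1})$. For $n\ge1$, the group $H_n(\bk,I^i/I^{i+1})=\wedge^n_\QQ\bk\otimes I^i/I^{i+1}$ is a $\QQ$-vector space on which $\sigma$ acts as $2^{n+i}$. By the long exact sequences and induction on $i$, the group $H_n(\bk,\Lambda/I^i)$ is a $\QQ$-vector space in $\cC$ for all $n\ge2$.
\end{proof}

\begin{lemma}\label{lem:zero}
Let $\bk$ have characteristic zero and let $1\le j<s$.
\begin{enumerate}[label=\roman*)]
\item If $\mu=0$, then $\gamma\pi:P_j\to\bk^*$ is surjective and $\pi$ maps its kernel into $\pi(P_{j+1})$.
\item If $\mu\ge1$, then $\pi(P_j)$ is generated by $\pi(P_{j+1})$ and the images of the standard cubes.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $M=I^\mu/I^{\mu+1}$, a torsion-free group. The coordinates $(u,y)$ identify $\ZZ[W]$ with $\Lambda\otimes\Lambda$, and $J_H^\mu/J_H^{\mu+1}$ with $M\otimes\Lambda$. As $\fa_j\subset J_H^\mu$ and $\fa_{j+1}=J_H\fa_j$, we get a map
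\[
\varepsilon:\fa_j/\fa_{j+1}\to M\otimes\Lambda,
\]
whose image is $M\otimes I^r$. Let $N$ be its kernel.

The ideal $\fa_j$ is a quotient of the tensor product, over $\ZZ[W]$, of $J_H^\mu$ and the $r$ ideals $J_{H_i}$ with $i\le j$ and $H_i\ne H$. For these ideals $J_{H_i}/J_HJ_{H_i}\simeq I$, because $W=H\oplus H_i$. Reducing modulo $J_H$ gives a surjection $M\otimes T_r\to\fa_j/\fa_{j+1}$, whose composition with $\varepsilon$ is the multiplication. All these maps commute with dilations. So $N$ is a quotient of $M\otimes N_r$, and Lemma \ref{lem:tensor} gives $(\sigma-1)N=N$.

Let $K$ be the intersection of $M\otimes I^r$ with $M\otimes\ZZ[\bk^*]$, the part of $M\otimes\Lambda$ supported on $y\ne0$. We claim that there is an exact sequence
\begin{equation}\label{eq:NK}
0\to N\to P_j/P_{j+1}\to K\to0.
\end{equation}
It suffices to show that every $f\in\fa_j$ with $\varepsilon(f)\in K$ is congruent modulo $\fa_{j+1}$ to an element of $\ZZ[U]$. If $H'\in\cS$ has multiplicity $\nu$ in $\fm_{j+1}$, then $f|_{H'}\in J_{H'}^\nu$. For $H'\ne H$ this holds since $f\in\fa_j$, and for $H'=H$ since $\varepsilon(f)$ vanishes at $y=0$. Therefore, when we clean $f$ using $H_1,\ldots,H_{j+1}$, each step subtracts an element of $\fa_{j+1}$. This proves the claim.

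The map $\pi$ is invariant under dilations. By \eqref{eq:NK}, the group $\pi(P_j)/\pi(P_{j+1})$ is thus a quotient of the group of coinvariants $(P_j/P_{j+1})_{\bk^*}\simeq K_{\bk^*}$. To compute the latter, note that $\sigma$ acts trivially on the homology of the abelian group $\bk^*$ with any coefficients \cite[III.8]{brown}. Hence this homology vanishes when $\sigma-1$ is bijective on the coefficients. Note also that $\ZZ[\bk^*]\to\Lambda/I^r$ is onto, since $1-(1-[1])^r$ is supported on $\bk^*$.

Suppose $\mu=0$, so that $r\ge1$. Let $J=I\cap\ZZ[\bk^*]$, the augmentation ideal of the multiplicative group. We have an exact sequence $0\to K\to J\to I/I^r\to0$, and $\sigma-1$ is bijective on its last term. So $K_{\bk^*}\simeq J_{\bk^*}\simeq\bk^*$, by the map $\sum n_y[y]\mapsto\prod y^{n_y}$. The induced map on $P_j$ is $\gamma\pi$, and i) follows.

Suppose $\mu\ge1$. We have an exact sequence $0\to K\to M\otimes\ZZ[\bk^*]\to M\otimes\Lambda/I^r\to0$, and again $\sigma-1$ is bijective on its last term. So $K_{\bk^*}\simeq M$, by the map sending $b\otimes[y]$ to the dilate of $b$ by $y^{-1}$. A standard cube goes to $\kappa$ times the symmetric product of $b_1,\ldots,b_\mu$. These elements generate $M$, and ii) follows.
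\end{proof}

\subsection{Large prime fields}

\begin{lemma}\label{lem:transfer}
For every $n$ there is $B=B(n,h)$ such that the following holds over $\FF_p$, for $p>B$, for $1\le j<s$ and for $f\in P_j$ of length at most $n$.
\begin{enumerate}[label=\roman*)]
\item Let $\mu=0$. Each element of $\FF_p^*$ is the image under $\gamma\pi$ of an element of $P_j$ of length at most $B$. If $\gamma\pi(f)=1$, then $\pi(f)=\pi(f')$ with $f'\in P_{j+1}$ of length at most $B$.
\item Let $\mu\ge1$. Then $\pi(f)=\pi(f'+f'')$, where $f'\in P_{j+1}$ has length at most $B$ and $f''$ is a signed sum of at most $B$ standard cubes.
\end{enumerate}
\end{lemma}

\begin{proof}
The data, namely $\cS$, the $H_i$, the cubes that make up $f$ and an element of $\bk^*$, are given by a bounded number of field elements and finitely many discrete choices. An equality between two explicit finite sums in $\ZZ[W]$, or in $\Div_0$, is a first-order condition in the language of fields. So the hypotheses are first-order conditions on the data, and so are the conclusions for each fixed $B$. If the lemma failed for every $B$, an ultraproduct of counterexamples would give data over a field of characteristic zero for which the conclusions hold for no $B$. This contradicts Lemma \ref{lem:zero}.
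\end{proof}

A \emph{block of level $j$} is an element of $P_j$ of length $O(1)$.

\begin{proposition}\label{prop:line}
Let $\bk=\FF_p$ and $0\le j\le s$.
\begin{enumerate}[label=\roman*)]
\item Each $d\in\Div_j$ is the image under $\pi$ of a sum of $O(\|d\|\log^jp)$ blocks of level $j$.
\item If $j\ge1$, each element of $\cO_{\fm_j}^*/\FF_p^*$ is the class of a rational function whose divisor lies in $\Div_1$ and has norm $O(1)$.
\end{enumerate}
\end{proposition}

\begin{proof}
We prove i) by induction. For $j=0$, lift each point to $U$. For $j=1$, write $d$ as a sum of differences of two points, and lift each pair to one coset of $H_1$. This gives $1$-cubes with vertices in $U$.

Now let $j\ge1$ and $d\in\Div_{j+1}$. By induction $d=\pi(f_1+\cdots+f_n)$, with blocks $f_i$ of level $j$.

Suppose $\mu=0$. By Lemma \ref{lem:transfer}, there are $g_i\in P_j$ of bounded length with $\gamma\pi(g_i)=\gamma\pi(f_1+\cdots+f_i)$. As $\gamma(d)=1$, we may take $g_0=g_n=0$. Applying the same lemma to each $g_{i-1}+f_i-g_i$ gives $n$ blocks of level $j+1$ whose images add up to $d$.

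Suppose $\mu\ge1$. By Lemma \ref{lem:transfer}, up to $n$ blocks of level $j+1$, the divisor $d$ is the image of a signed sum of $O(n)$ standard cubes. Write $\sim$ for equality up to $O(1)$ blocks of level $j+1$. Two standard cubes with the same $b_1,\ldots,b_\mu$ differ by a $(j+1)$-cube with vertices in $U$, so we may drop $u$ from the notation. The identity
\[
C(u;b+b',\ldots)=C(u;b,\ldots)+C(u+b;b',\ldots),
\]
for a suitable $u$, shows that $C$ is additive in each variable up to $\sim$. If $\mu\ge2$, then for an integer $a$ and $\epsilon\in\{0,1\}$ we get:
\begin{equation}\label{eq:horner}
C(2a+\epsilon,b,\ldots)\sim C(a,2b,\ldots)+C(1,\epsilon b,\ldots).
\end{equation}
Every element of $\FF_p$ is represented by an integer with $O(\log p)$ binary digits. So $O(\log p)$ such steps, together with additivity, turn $C(b_1,b_2,\ldots)$ into $C(1,b_1b_2,\ldots)$. We repeat this on the remaining variables and add up. Thus, for any $\mu\ge1$, up to $O(n\log p)$ blocks of level $j+1$, the divisor $d$ is the image of a single cube $C(1,\ldots,1,b)$. As $\gamma(d)=0$, formula \eqref{eq:standard} gives $b=0$, so this cube is zero. This proves i).

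The group in ii) is filtered by the images of the subgroups of functions congruent to $1$ modulo $\fm_i$, for $1\le i\le j$. The successive quotients are the targets of the maps $\gamma$. Each element of such a target is attained on a divisor of bounded norm, by Lemma \ref{lem:transfer} or by \eqref{eq:standard}. This proves ii).
\end{proof}

\section{The Picard group of the dual curve}\label{sec:picard}

Here we solve the problem of Theorem \ref{main:xray} with integer weights. We use the notation of the introduction, write $\PP=\PP(V)$ for the space of lines in $V=\FF_p^3$ and put $\cL_i=\cL\cap D_i$. To an ordinary point $x$ we attach the divisor
\[
R(x)=[xc_1]+\cdots+[xc_h]\in\ZZ[\cL],
\]
and we extend $R$ linearly. The divisor $R(x)$ is cut out on $D$ by the line dual to $x$. So its class is zero in
\[
\Gamma=\Pic(D)/\ZZ\cdot\cO_D(1).
\]
This proves that i) implies ii) in Theorem \ref{main:xray}. Let $\Pic^0(D)$ be the group of line bundles of degree zero on each component. It embeds in $\Gamma$.

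\begin{theorem}\label{thm:picard}
Let $p$ be large in terms of $h$.
\begin{enumerate}[label=\roman*)]
\item The group $\Pic^0(D)$ has order $p^{O(1)}$, and each of its elements is the class of a divisor in $\ZZ[\cL]$ of norm $O(1)$.
\item If $E\in\ZZ[\cL]$ has class zero in $\Gamma$, then $E=R(f)$ for an integer combination $f$ of ordinary points with $\|f\|\le\|E\|\plog$.
\end{enumerate}
\end{theorem}

\begin{proof}
Fix $i$. We apply \S\ref{sec:cubes} to $W=V/c_i$, so that $\PP(W)=D_i$. We take for $\cS$ the special lines through $c_i$, and for $H_j$ the image of $c_j$, where $j\le s=i-1$. Put $D_{\le i}=D_1\cup\cdots\cup D_i$. For $i\ge2$, the scheme $D_i\cap D_{\le i-1}$ is $\fm_{i-1}$, and gluing line bundles along it gives an exact sequence
\begin{equation}\label{eq:gluing}
0\to\cO_{\fm_{i-1}}^*/\FF_p^*\to\Pic^0(D_{\le i})\to\Pic^0(D_{\le i-1})\to0.
\end{equation}
Here the class of a rational function on $D_i$, invertible along $\fm_{i-1}$, is sent to the class of its divisor. Item i) follows by induction on $i$ from Proposition \ref{prop:line}.

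For ii), we first lift blocks. Let $b\in\ZZ[V/c_i]$ be a block of level $i-1$. Lifting its cubes gives $\tilde b\in J_{c_1}\cdots J_{c_{i-1}}\subset\ZZ[V]$ of bounded norm. Its image in $\ZZ[V/c_j]$ is zero for $j<i$ and is $b$ for $j=i$. Clean $\tilde b$ with respect to all the planes of $V$ given by special lines, using the subspaces $c_1,\ldots,c_i$.

Cleaning does not change these $i$ images. Indeed, consider the term subtracted for a plane $H$, and let $j\le i$. If $c_j\not\subset H$, this term has a factor in $J_{c_j}$. If $c_j\subset H$, the image of $\tilde b|_H$ in $\ZZ[V/c_j]$ is the part on $H/c_j$ of the image of $\tilde b$. This part is zero, also for $j=i$, because $b\in\ZZ[U]$. After projecting to $\PP$, we get a combination of $O(1)$ ordinary points whose image under $R$ is zero on $D_1,\ldots,D_{i-1}$ and is $\pi(b)$ on $D_i$.

We now clear $E$ on one component at a time. Assume that $E$ vanishes on $D_1,\ldots,D_{i-1}$, and let $E_i$ be its part on $D_i$. Then $E_i\in\Div_{i-1}$. This is clear for $i=1$. For $i\ge2$, the bundle $\cO_D(E)$ is a power of $\cO_D(1)$ of degree zero on $D_1$, hence it is trivial, and we use \eqref{eq:gluing}. Decompose $E_i$ into blocks by Proposition \ref{prop:line}, lift them and subtract their images under $R$. This clears $E_i$, keeps the class in $\Gamma$ equal to zero and multiplies the norm by at most $\plog$. After $h$ steps we are done.
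\end{proof}

\section{From integer weights to sets}\label{sec:absorption}

In this section we complete the proof of Theorem \ref{main:xray}. We identify a subset of $\cL$ with the sum of its elements and call the sets $R(x)$ \emph{edges}. Two edges share at most one line, and each line of $\cL$ lies in $p-O(1)$ edges. A subset of $\cL$ is \emph{tileable} if it is a disjoint union of edges, and \emph{null} if its class in $\Gamma$ is zero. Tileable sets are null. Null sets are \emph{balanced}, meaning that they have the same number of lines in each $\cL_i$.

\subsection{Absorbing one null set}

We use the same letter for a point and for a vector representing it. Given an ordinary point $x$ and $a\in\FF_p^h$, put
\[
x_\epsilon=x+\sum_j\epsilon_ja_jc_j,\qquad\epsilon\in\{0,1\}^h.
\]
The line $x_\epsilon c_j$ does not depend on $\epsilon_j$. So, if all these points are ordinary, then:
\begin{equation}\label{eq:cube}
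\sum_\epsilon(-1)^{|\epsilon|}R(x_\epsilon)=0.
\end{equation}
If $x'\ne x$ is an ordinary point of the line $xc_i$, we can fix $a_i\ne0$ so that $x'=x+a_ic_i$, and leave the other $a_j$ free. We then speak of a cube through $x$ and $x'$.

\begin{lemma}\label{lem:general}
Let $Z\subset\cL$ have size $O(p/\log p)$. There is a cube through $x$ (respectively, through $x$ and $x'$) with the following properties. Its points are ordinary. For each $j$, its $2^{h-1}$ lines $x_\epsilon c_j$ are distinct. Apart from the lines $xc_j$ (respectively, $xc_j$ and $x'c_j$), none of its lines lies in $Z$.
\end{lemma}

\begin{proof}
Choose the free parameters uniformly at random. When they vanish, $x_\epsilon$ is $x$ or $x'$. So $x_\epsilon$ lies on a given special line with probability at most $1/p$.

Let $\epsilon\ne\epsilon'$ with $\epsilon_j=\epsilon'_j=0$. We check that $\det(c_j,x_\epsilon,x_{\epsilon'})$ is a non-zero polynomial in the free parameters. If $a_i$ is fixed and $\epsilon_i\ne\epsilon'_i$, its constant term is $\pm a_i\det(c_j,x,c_i)$. Otherwise $\epsilon_k\ne\epsilon'_k$ for a free index $k\ne j$, and the coefficient of the monomial $a_k$ is $\pm\det(c_j,x,c_k)$ or $\pm\det(c_j,x',c_k)$. These are non-zero because $x$ and $x'$ are ordinary. So the two lines coincide with probability at most $2/p$.

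Finally, a line $x_\epsilon c_j$ other than the excepted ones has $\epsilon_k=1$ for a free index $k\ne j$. A given $\ell\in\cL_j$ does not contain $c_k$, so it contains $x_\epsilon$ with probability $1/p$. The total probability of failure is $O(1/\log p)$.
\end{proof}

\begin{lemma}\label{lem:absorber}
Let $F$ be a null set of size $\plog$ and let $Z\subset\cL$ have size at most $p/\log p$. There is $A\subset\cL\setminus(Z\cup F)$ of size $\plog$ such that $A$ and $A\cup F$ are both tileable.
\end{lemma}

\begin{proof}
By Theorem \ref{thm:picard}, we have $F=R(f)$, where $f$ is a sum of $\plog$ terms $\pm x$. Call a line \emph{old} if it lies in $Z$, in $F$ or in the edge of one of these terms. Each cube below is chosen by Lemma \ref{lem:general}, avoiding the old lines and all lines used before.

First, for each term $\pm x$, take a cube through $x$ and use \eqref{eq:cube} to replace the term by the other $2^h-1$ signed points. We now have the following property: each line in use which is not old carries exactly two terms, of opposite signs, and each term lies on at most one old line.

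Next, suppose that an old line carries terms $+x$ and $-x'$. They come from different cubes of the first step, so their other lines are different and $x\ne x'$. Take a cube through $x$ and $x'$ and subtract $\sum(-1)^{|\epsilon|}x_\epsilon$ from $f$. This removes the two terms. On each of their other lines, the removed term is replaced by one of the same sign. Each newly used line gets two terms of opposite signs, and no new term lies on an old line. So the property is preserved, while the number of terms on old lines drops.

Repeat until no old line carries both signs. Since $R(f)=F$, an old line then carries one positive term if it lies in $F$, and no term otherwise. Let $A$ be the set of the other lines in use. The negative terms tile $A$ and the positive terms tile $A\cup F$.
\end{proof}

\subsection{Absorbing all null subsets of a given set}

\begin{proposition}\label{prop:omni}
Put $\eta=1/(2h^2)$, and let $X,Z\subset\cL$ have size $O(p^{1-\eta})$. There is $A\subset\cL\setminus(X\cup Z)$, of size at most $p^{1-\eta}\plog$, such that $A\cup X'$ is tileable for every null subset $X'\subset X$.
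\end{proposition}

\begin{proof}
The idea is to split the verification that $X'$ is null into small steps, and to absorb each step separately.

\smallskip\noindent\emph{Step 1: a network.}
Write $X=\{\ell_1,\ldots,\ell_N\}$. We construct a directed graph with source nodes $s_1,\ldots,s_N$ and, for each null $X'\subset X$, a flow with values in $\Gamma$. The outflow minus the inflow will be the class of $\ell_k$ at $s_k$ if $\ell_k\in X'$, and zero at all other nodes.

Let $\theta_1,\ldots,\theta_h\in\Gamma$ be the classes of the lines of one fixed edge, so that $\sum\theta_i=0$. Write $\Pic^0(D)$ as a direct sum of $O(\log p)$ cyclic groups, with generators $\omega_\nu$ of orders $m_\nu$. If $\ell_k\in\cL_i$, its class is
\[
\theta_i+\sum_\nu n_{k\nu}\omega_\nu,\qquad0\le n_{k\nu}<m_\nu.
\]
A null set $X'$ is balanced, and therefore $m_\nu$ divides $\sum_{\ell_k\in X'}n_{k\nu}$ for each $\nu$.

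For each $i$, take a sorting network with $N$ inputs and $O(N\log^2N)$ comparators \cite{batcher}. Its comparators are nodes, and its $k$-th input comes from $s_k$. Feed it the bit $1$ at input $k$ exactly when $\ell_k\in X'\cap\cL_i$, and let an arc with bit $b$ carry $b\theta_i$. Send the $k$-th outputs of all $h$ networks to a common node. As $X'$ is balanced, the sorted outputs agree. So this node receives all of the $\theta_i$ or none of them, and its inflow is zero.

For each $\nu$, let $S_k$ be the sum of the $n_{k'\nu}$ with $k'\le k$ and $\ell_{k'}\in X'$. These integers have at most $B=O(\log p)$ binary digits. Take nodes $(k,j)$, for $1\le k\le N$ and $0\le j<B$, which perform the binary additions. The node $(k,j)$ receives three bits: the $j$-th digit of $S_{k-1}$ from $(k-1,j)$, the $j$-th digit of $S_k-S_{k-1}$ from $s_k$, and the carry from $(k,j-1)$. Arcs from absent nodes are omitted. A bit $b$ entering $(k,j)$ carries the value $b\,2^j\omega_\nu$. The digits of $S_N$ go, with the same weights, to one last node. Since $S_N$ is one of $0,m_\nu,\ldots,Nm_\nu$, the inflow there is zero.

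This defines the graph and the flows. Each arc takes at most two values, and by Theorem \ref{thm:picard} each value is the class of a divisor of norm $O(1)$. Each node has degree $\plog$, and there are at most $N\plog$ nodes. By the \emph{state} of a node we mean the list of values on its arcs, together with the information whether $\ell_k\in X'$ if the node is $s_k$. As $X'$ varies, a source has at most two states, the last node attached to $\nu$ has at most $N+1$, and any other node has $O(1)$. So there are at most $N\plog$ states in all.

\smallskip\noindent\emph{Step 2: representing the values by sets.}
In $\Gamma$, the class of $-\ell$ is that of the other $h-1$ lines of any edge containing $\ell$. These edges are disjoint outside $\ell$, so we can choose one whose other lines avoid any given set of $o(p)$ lines. Using this once for negative terms and twice for positive terms, we represent the class of any divisor of norm $O(1)$ by a set of $O(1)$ lines not used before.

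For each arc $w$ and each value $\omega$ that it can take, choose in this way sets $Y_{w,\omega}$ and $Y'_{w,\omega}$ of classes $\omega$ and $-\omega$. We take them disjoint from each other and from $X\cup Z$. Let $Y$ be their union.

Given a null $X'$, distribute $X'\cup Y$ among the nodes as follows. If $\ell_k\in X'$, give it to $s_k$. If the arc $w$ carries $\omega$, give $Y_{w,\omega}$ to its head, and give all the other sets of $w$ to its tail. The latter have total class $-\omega$. By conservation of the flow, each node receives a null set. This set has size $\plog$ and depends only on the state of the node. So there is a family $\cF$ of at most $N\plog$ null sets, each of size $\plog$, such that $X'\cup Y$ is a disjoint union of members of $\cF$ for every null $X'\subset X$.

\smallskip\noindent\emph{Step 3: conclusion.}
Apply Lemma \ref{lem:absorber} to each $F\in\cF$ in turn. We get sets $A_F$, disjoint from each other and from $X\cup Y\cup Z$. At most $p^{1-\eta}\plog$ lines are used, so the lemma applies throughout. The set $A=Y\cup\bigcup_FA_F$ has the required property.
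\end{proof}

\subsection{Proof of Theorem \ref{main:xray}}

We use the following theorem of Molloy and Reed \cite{molloy-reed}. If an $h$-uniform hypergraph has maximum degree at most $\Delta\ge2$, and any two of its edges share at most one vertex, then its edges can be partitioned into $\Delta+O(\Delta^{1-1/h}\log^4\Delta)$ matchings.

\begin{lemma}\label{lem:nibble}
Let $G\subset\cL$ be balanced, with $|\cL\setminus G|=o(p)$. Then $G$ has a tileable subset that misses only $O(p^{1-1/h}\log^4p)$ of its lines.
\end{lemma}

\begin{proof}
We consider only edges contained in $G$. Each $\ell\in G\cap\cL_i$ lies in $p-o(p)$ of them. For $j\ne i$, these edges contain distinct lines of $G\cap\cL_j$, hence all but $o(p)$ of those lines.

Let $g$ be a real function on $G$ with the same mean $\bar g$ on each $G\cap\cL_i$. Give an edge $e$ the weight
\[
w_g(e)=\frac1p\Big(\sum_{\ell\in e}g(\ell)-(h-1)\bar g\Big).
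\]
By the previous paragraph, the function $g'(\ell)=g(\ell)-\sum_{e\ni\ell}w_g(e)$ satisfies $\|g'\|_\infty=o(1)\|g\|_\infty$, uniformly in $g$. As $G$ is balanced, $g'$ again has the same mean on each part. Start from $g=1$, iterate and add up the weights. We get weights $w(e)=(1+o(1))/p$ with $\sum_{e\ni\ell}w(e)=1$ for all $\ell\in G$.

Keep each edge independently with probability $p\,w(e)/2$. By Chernoff's inequality, there is an outcome in which all degrees are within $p^{3/5}$ of $p/2$. The largest of the matchings given by the theorem of Molloy and Reed then covers a proportion $1-O(p^{-1/h}\log^4p)$ of $G$, since $h\ge3$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main:xray}]
It remains to show that ii) implies i). Put $E=\sum e_\ell[\ell]$. While some line $\ell$ has coefficient at least $2$, subtract from $E$ an edge containing $\ell$ whose other lines have coefficient $1$. Their coefficients become $0$, so the corresponding point is never used again. After $O(1)$ steps, $E$ is a null set $\cL\setminus Z$ with $|Z|=O(1)$, and we have to tile it.

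Put each line of $E$ in a set $X$ independently with probability $p^{-\eta}$, where $\eta=1/(2h^2)$. The edges containing a given line are disjoint outside that line. By Chernoff's inequality we may therefore assume that $|X|=O(p^{1-\eta})$, and that each line of $\cL$ lies in at least $p^{1-1/(2h)}$ edges whose other lines are all in $X$. Enlarge $X$ within $E$ to a balanced set, still of size $O(p^{1-\eta})$.

Let $A$ be given by Proposition \ref{prop:omni}. Taking $X'=\emptyset$ shows that $A$ is tileable. So $G=E\setminus(X\cup A)$ is balanced, and Lemma \ref{lem:nibble} tiles all but $O(p^{1-1/h}\log^4p)$ of its lines. This number is $o(p^{1-1/(2h)})$. Hence we can cover these lines greedily by disjoint edges whose other lines lie in $X$.

Let $X'$ be what remains of $X$. It is null, because $E$, $A$ and all edges are null. Thus $A\cup X'$ is tileable, which completes the tiling of $E$.
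\end{proof}

\section{Multiple blocking sets}\label{sec:blocking}

We now prove Theorem \ref{main:blocking}. For $t=1$ two intersecting lines attain the bound, so in the construction we assume $t\ge2$. Throughout, $p$ is large in terms of $t$.

\subsection{A section on the dual curve}

Choose linear forms $\lambda_0,\ldots,\lambda_t$ with integer coefficients, regarded as lines of $\PP$ and as points of $\check\PP$. We require that no three of the lines are concurrent, and that three of the points $c_{ab}=\lambda_a\cap\lambda_b$ are collinear only when they lie on one of the $\lambda_a$. A general choice has these properties over $\QQ$, hence modulo all large primes.

Take the $h=\binom{t+1}2$ points $c_{ab}$ as centres. The component $D_{ab}$ of $D$ joins $\lambda_a$ and $\lambda_b$, and has equation $d_{ab}=\det(\lambda_a,\lambda_b,\cdot)$. The singular points of $D$ are the $\lambda_a$, each with $t$ branches, and the nodes $D_{ab}\cap D_{ij}$ with $a,b,i,j$ distinct. We call the lines of $\PP$ given by these nodes \emph{diagonals}.

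For $a<b$, parametrise $D_{ab}$ by $\alpha\lambda_a-\beta\lambda_b$. On this line, for $i\ne a,b$, we have $d_{ai}=\beta\det(\lambda_a,\lambda_b,\lambda_i)$ and $d_{bi}=\alpha\det(\lambda_a,\lambda_b,\lambda_i)$. Define
\[
Q_a=(-1)^a\prod_{\substack{i<j\\ i,j\ne a}}d_{ij},\qquad
M_{ab}=(-1)^{a+b-1}\prod_{i\ne a,b}\det(\lambda_a,\lambda_b,\lambda_i)\prod_{\substack{i<j\\ i,j\notin\{a,b\}}}d_{ij}.
\]
Counting the signs that come from $d_{ij}=-d_{ji}$, we find that on $D_{ab}$:
\begin{equation}\label{eq:QM}
Q_a=\alpha^{t-1}M_{ab},\qquad Q_b=-\beta^{t-1}M_{ab}.
\end{equation}

Let $Y$ be a form of degree $t-1$ on $\check\PP$, identified with its symmetric multilinear polarisation. We define binary forms on $D_{ab}$ by
\[
e_{ab}=\sum_{j=0}^{t-1}Y(\underbrace{\lambda_a,\ldots,\lambda_a}_{j},\lambda_b,\ldots,\lambda_b)\,\alpha^j\beta^{t-1-j},\qquad
F_{ab}=(\alpha^{p-1}-\beta^{p-1})\,e_{ab}\,M_{ab}.
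\]
The form $F_{ab}$ has degree
\[
n=p-1+\binom t2.
\]

\begin{proposition}\label{prop:glue}
For every $Y$ over $\FF_p$, the forms $F_{ab}$ are the restrictions of a section $F\in H^0(D,\cO_D(n))$.
\end{proposition}

\begin{proof}
The question is local at the singular points. At a diagonal, the forms vanish on both branches, so they glue.

The assertion is linear in $Y$. So we may assume $Y=y^{t-1}$, where $y$ is a linear form such that all the values $y_a=y(\lambda_a)$ are non-zero, because such powers span all forms when $p$ is large. On $D_{ab}$ we then have:
\[
y=\alpha y_a-\beta y_b,\qquad y\,e_{ab}=\alpha^ty_a^t-\beta^ty_b^t,\qquad y^p=\alpha^py_a-\beta^py_b.
\]
Together with \eqref{eq:QM}, this gives
\begin{align*}
yF_{ab}&\equiv\alpha^{p+t-1}y_a^tM_{ab}\equiv y_a^{t-1}y^pQ_a\pmod{\beta^{t-1}},\\
yF_{ab}&\equiv\beta^{p+t-1}y_b^tM_{ab}\equiv y_b^{t-1}y^pQ_b\pmod{\alpha^{t-1}}.
\end{align*}
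Hence, on each of the $t$ branches at $\lambda_a$, our form differs from the single plane form $y_a^{t-1}y^{p-1}Q_a$ by a term that vanishes to order at least $t-1$. Such a term is locally a multiple of the product of the equations of the other $t-1$ branches. So it extends by zero to a local section on $D$, and the forms glue at $\lambda_a$.
\end{proof}

\subsection{Rationality of the zeros}

\begin{lemma}\label{lem:split}
For large $p$, there is $Y$ over $\FF_p$ such that each $e_{ab}$ is non-zero and has all its zeros in $\cL$.
\end{lemma}

\begin{proof}
We first work over $\QQ$. The linear map $Y\mapsto e_{ab}$ is onto the space of binary forms of degree $t-1$, and its kernel consists of the multiples of $d_{ab}$. So the forms $Y$ for which each $e_{ab}$ has simple zeros, none at a singular point of $D$, make up a dense open set $\cY$. Ordering the zeros of all the $e_{ab}$ defines an \'etale cover $\cY'\to\cY$, which is a torsor under a product of symmetric groups. We claim that $\cY'$ is geometrically irreducible. This is clear for $t=2$, so let $t\ge3$ and work over $\mathbb C$.

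The discriminant of $e_{ab}$ defines an irreducible hypersurface $\Delta_{ab}$, and these hypersurfaces are distinct. Indeed, if $\Delta_{ab}=\Delta_{ij}$ for two different pairs, then $\Delta_{ab}$ is invariant under translation by the multiples of $d_{ij}$. The discriminant hypersurface of binary forms is then invariant under a non-zero space of translations. The largest such space is a proper $\mathrm{SL}_2$-submodule of an irreducible module, which is impossible.

A small loop around a general point of $\Delta_{ab}$ therefore exchanges two zeros of $e_{ab}$ and fixes the zeros of the other forms. The monodromy group surjects onto each symmetric group, since $Y\mapsto e_{ab}$ is a linear surjection. By conjugation, it contains all transpositions of each factor. So it is the full product, and the claim follows.

Thus $\cY'$ remains geometrically irreducible modulo all large primes. By the Lang--Weil estimate \cite{lang-weil}, it has $(1+O(p^{-1/2}))\,p^{\dim\cY'}$ points over $\FF_p$. Any of them gives the required $Y$.
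\end{proof}

Fix such a $Y$ and let $F$ be the section of Proposition \ref{prop:glue}. The factor $\alpha^{p-1}-\beta^{p-1}$ has a simple zero at each rational point of $D_{ab}$ other than $\lambda_a$ and $\lambda_b$. The zeros of $M_{ab}$ are the diagonals on $D_{ab}$, and they are simple. So $F$ has the following properties.
\begin{itemize}
\item It is invertible at each $\lambda_a$.
\item It vanishes to order exactly $2$ on both branches at each diagonal.
\item Its other zeros are the points of $\cL$, and they are all simple apart from $O(1)$ double zeros.
\end{itemize}

\subsection{Proof of Theorem \ref{main:blocking}}

\begin{proposition}\label{prop:T}
There is a set $T$ of $n$ rational points that misses $\lambda_0,\ldots,\lambda_t$, has two points on each diagonal and meets every line of $\cL$.
\end{proposition}

\begin{proof}
We regard vectors of $V$ as linear forms on $\check\PP$. Consider a diagonal through centres $c$ and $c'$. Near the corresponding node, write $F=u\,c'^2$ on the branch $c=0$ and $F=u'c^2$ on the branch $c'=0$, with $u$ and $u'$ invertible. Take points $x=c+sc'$ and $x'=c+s'c'$ on the diagonal, with $s,s'\in\FF_p^*$. On the two branches, $F/(xx')$ equals $u/(ss')$ and $u'$. So it is an invertible section on $D$ near the node, provided that $ss'$ is the value of $u/u'$ at the node.

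This leaves $p-1$ choices for $s$. Treating the diagonals in turn and discarding $O(1)$ choices each time, we arrange that $x\ne x'$, that neither point lies on another special line, and that no line of $\cL$ contains two of the chosen points. Let $T_0$ be the set of these points.

Then $F/\prod_{x\in T_0}x$ is a regular section of $\cO_D(n-|T_0|)$, invertible at all singular points of $D$. Its divisor $\sum e_\ell[\ell]$ is supported on $\cL$ and satisfies $\sum|e_\ell-1|=O(1)$. By Theorem \ref{main:xray}, it equals $R(T_1)$ for a set $T_1$ of ordinary points. Comparing degrees gives $|T_1|=n-|T_0|$. The set $T=T_0\cup T_1$ is as required, since its number of points on $\ell\in\cL$ is the order of $F$ at $\ell$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main:blocking}]
Take $\lambda_0$ as the line at infinity. Let $B$ be the union of $T$ and the affine parts of $\lambda_1,\ldots,\lambda_t$. Then:
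\[
|B|=\Big(p-1+\binom t2\Big)+\Big(tp-\binom t2\Big)=(t+1)p-1.
\]
Each of $\lambda_1,\ldots,\lambda_t$ contains $p\ge t$ points of $B$. Let $\ell$ be any other affine line, and let $k\in\{0,1,2\}$ be the number of centres on its closure. This closure meets $\lambda_0\cup\cdots\cup\lambda_t$ in $t+1-k$ points, of which exactly one is at infinity. By Proposition \ref{prop:T}, it also contains at least $k$ points of $T$. So $B$ is a $t$-fold blocking set.

The opposite inequality is \eqref{eq:bound}. We recall the argument of \cite{blokhuis}, for $1\le t\le p-2$. If the inequality fails, then after adding points we have a $t$-fold blocking set $B$ of size $(t+1)p-2$. Identify the plane with $\FF_{p^2}$. For $x\notin B$, the elements $(x-b)^{p-1}$ with $b\in B$ include each $(p+1)$-th root of unity at least $t$ times. Hence
\[
\prod_{b\in B}\big(1-(x-b)^{p-1}z\big)
\]
is the product of $(1-z^{p+1})^t$ and a polynomial in $z$ of degree $p-2-t$. For $k=p-1-t$, its coefficient of $z^k$ therefore vanishes at all $kp+2$ points $x\notin B$. But this coefficient is a polynomial in $x$ of degree $k(p-1)$, with leading coefficient $\pm\binom{|B|}k\equiv\pm\binom{p-2}k\not\equiv0\pmod p$. This is a contradiction.
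\end{proof}

\begin{remark}\label{rem:prime}
That the field is prime is used in \eqref{eq:horner}, where each element is represented by an integer. Over a non-prime field $\FF_q$, the multiplication $\Sym^2_{\FF_p}\FF_q\to\FF_q$ has a kernel, and four or more collinear centres can impose conditions that $\Pic(D)$ does not detect. Our argument does not determine $\tau_t(q)$ in that case.
\end{remark}

\end{document}
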